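\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Multiple summing norms, one variable at a time]{The integral formula for multiple summing norms, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carando, Dimant, Muro and Pinasco expressed the multiple $p$-summing norm of a multilinear operator from $\ell_r^N$ to an $\mathcal L_{q,1}^g$-space as an integral against stable measures. We give a short proof of their theorem, for its whole range of parameters, by applying the linear formula once in each variable. The tools are the moment identity for stable measures, Fubini's theorem and dominated convergence. As applications, we recover their norm equivalences and determine the target spaces for which the formula holds.
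\end{abstract}

\maketitle

\section*{Introduction}

Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $\mu_s^N$ be the $s$-stable L\'evy probability measure on $\K^N$, which is Gaussian for $s=2$. Under this measure, $\langle\alpha,z\rangle=\sum_i\alpha_iz_i$ is distributed as $\|\alpha\|_{\ell_s^N}z_1$. Hence, if $0<p<s<2$, or if $s=2$ and $0<p<\infty$,
\begin{equation}\label{stable}
\int_{\K^N}|\langle\alpha,z\rangle|^p\,d\mu_s^N(z)=c_{s,p}^p\,\|\alpha\|_{\ell_s^N}^p\qquad(\alpha\in\K^N),
\end{equation}
where $c_{s,p}^p=\int_\K|z|^p\,d\mu_s^1(z)$ is finite and positive (see \cite[Section 24]{DF}). Gordon \cite{Gor} and Pietsch \cite{Pie} found formulas of this kind for $p$-summing norms of linear operators. Carando, Dimant, Muro and Pinasco \cite{CDMP} extended them to the multiple summing operators of Bombal, P\'erez-Garc\'ia and Villanueva \cite{BPV} and Matos \cite{Mat}.

The proof in \cite{CDMP}, which is the only one we know of, establishes two multilinear inequalities by different methods. The lower estimate for the norm rests on an integral inequality of P\'erez-Garc\'ia \cite[Proposition 3.1]{Per}. The upper estimate is proved for scalar forms by induction and then transferred to $\ell_q^n$-valued operators by an averaging lemma. The case $p=q$ is treated separately, along the lines of an argument for $q$-concave sequence spaces.

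Here all these steps are replaced by the linear formula and one observation. If $T$ takes values in an $L_p$-space, the linear formula allows us to move the last variable of $T$ into the range \emph{without changing the multiple summing norm}. The new range is again an $L_p$-space, so the step can be repeated. Since each step is an equality, both estimates are obtained together. No result on summing operators, linear or multilinear, is quoted in this proof, and $p<1$ needs no separate argument.

The ingredients have precedents. The linear formula (Lemma~\ref{linear}, proved in full below) is essentially classical: its use of Fubini's theorem goes back at least to Kwapie\'n \cite{Kwa} and Pietsch \cite{Pie}, and its use of simple functions is standard. The embedding of $\ell_q^n$ in $L_p$ given by \eqref{stable} is also used in \cite{CDMP}. Moving a variable into the range is a familiar device for Hilbert--Schmidt and Gaussian norms (see, for example, \cite[Section 3.2]{deF}). For multiple summing norms it yields in general only an inequality \cite{Mat,PV}, which cannot be reversed even for Hilbert-valued operators \cite{Pop}. Our point is that in the present setting nothing is lost.

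Section~\ref{results} states the formula of \cite{CDMP} (Theorem~\ref{main}), the version suited to induction (Theorem~\ref{general}) and two applications. Section~\ref{proofs} contains the proofs.

\section{Main results and two applications}\label{results}

Throughout, $0<p<\infty$, all measures are finite, and $r'$ is the conjugate exponent of $r$. For a finite sequence $x=(x_j)_j$ in a normed space $E$, and for an $m$-linear operator $T\colon E_1\times\dots\times E_m\to X$, set
\begin{align*}
w_p(x)^p&=\sup_{\gamma\in B_{E'}}\sum_j|\gamma(x_j)|^p,\\
\pi_p(T)^p&=\sup_{w_p(x^1),\dots,w_p(x^m)\le1}\ \sum_{j_1,\dots,j_m}\|T(x^1_{j_1},\dots,x^m_{j_m})\|^p.
\end{align*}
The number $\pi_p(T)$ is the \emph{multiple $p$-summing norm} of $T$. We keep this definition when $X$ is the quasi-normed space $L_p(\nu)$, $p<1$.

Let $q,\lambda\ge1$. A normed space $X$ is an \emph{$\mathcal L^g_{q,\lambda}$-space} if, for every $\varepsilon>0$, the inclusion of any finite dimensional subspace $M$ in $X$ can be written as $SR$, with linear maps $R\colon M\to\ell_q^n$ and $S\colon\ell_q^n\to X$ such that $\|S\|\|R\|\le\lambda+\varepsilon$.

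\begin{theorem}[Carando, Dimant, Muro and Pinasco]\label{main}
Assume that
\begin{itemize}
\item[(A)] $r=2$ or $p<r'<2$, and
\item[(B)] $q=2$, or $p<q<2$, or $q=p$.
\end{itemize}
Then every $m$-linear operator $T\colon\ell_r^N\times\dots\times\ell_r^N\to X$ into an $\mathcal L^g_{q,1}$-space satisfies
\begin{equation}\label{formula}
\pi_p(T)=\frac1{c_{r',p}^m}\Big(\int_{(\K^N)^m}\|T(z_1,\dots,z_m)\|^p\,d\mu_{r'}^N(z_1)\cdots d\mu_{r'}^N(z_m)\Big)^{1/p}.
\end{equation}
\end{theorem}

Conditions (A) and (B) together describe exactly the cases a), b) and c) of \cite[Theorem 1.2]{CDMP}. The scalar formula \cite[Theorem 1.1]{CDMP} is the case $X=\K$, $q=2$.

Only one property of the domain matters. Call a Borel measure $\mu$ on a finite dimensional normed space $E$ \emph{$p$-representing} if
\begin{equation}\label{rep}
\|\gamma\|^p=\int_E|\gamma(z)|^p\,d\mu(z)\qquad(\gamma\in E').
\end{equation}
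Applying this to the coordinate functionals of a basis shows that $\|z\|^p$ is $\mu$-integrable. Under (A), identity \eqref{stable} says that $c_{r',p}^{-p}\,\mu_{r'}^N$ is $p$-representing on $\ell_r^N$.

\begin{theorem}\label{general}
Let $\mu_1,\dots,\mu_m$ be $p$-representing measures on $E_1,\dots,E_m$. Then every $m$-linear operator $T\colon E_1\times\dots\times E_m\to L_p(\Omega,\nu)$ satisfies
\[
\pi_p(T)^p=\int_{E_1\times\dots\times E_m}\|T(z_1,\dots,z_m)\|^p\,d\mu_1(z_1)\cdots d\mu_m(z_m).
\]
\end{theorem}

Since the $E_k$ may differ, our proof of Theorem~\ref{main} also covers the variant for $\ell_{r_1}^N\times\dots\times\ell_{r_m}^N$ mentioned in \cite{CDMP}. The two applications that follow play no part in that proof.

\subsection{Equivalence of norms}
Write $I_p(T)$ for the right-hand side of \eqref{formula}. The same method gives \cite[Proposition 1.3]{CDMP}, with explicit constants and without Khintchine-type inequalities or concavity.

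\begin{proposition}\label{equiv}
Assume {\rm(A)}, and let $T$ be an $m$-linear operator from $\ell_r^N$ to a normed space $X$. Then $I_p(T)\le\pi_p(T)$. If $X$ is an $\mathcal L^g_{q,\lambda}$-space with $q\le\max(p,2)$, then also
\[
\pi_p(T)\le\lambda\,\big(c_{r',p}/c_{r',\min(p,q)}\big)^m\,I_p(T).
\]
\end{proposition}

\subsection{The admissible target spaces}
Condition (B) serves only to place $\ell_q^n$ inside an $L_p$-space. An embedding of this kind is in fact forced by the formula.

\begin{proposition}\label{converse}
Assume {\rm(A)}, and let $X$ be a normed space. Formula \eqref{formula} holds for all $m$, $N$ and $T$ if and only if every finite dimensional subspace of $X$ embeds linearly and isometrically in an $L_p$-space.
\end{proposition}

\section{Proofs of the main results}\label{proofs}

Given a linear or multilinear operator from finite dimensional spaces to $L_p(\Omega,\nu)$, we fix representatives of its values on basis vectors and extend by multilinearity. Then $T(z_1,\dots,z_m)(\omega)$ is jointly measurable, and it is multilinear for each $\omega\in\Omega$. We begin with one variable.

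\begin{lemma}\label{linear}
If $\mu$ is $p$-representing on $E$ and $u\colon E\to L_p(\Omega,\nu)$ is linear, then
\[
\pi_p(u)^p=\int_E\|uz\|^p\,d\mu(z).
\]
\end{lemma}

\begin{proof}
Let $u_\omega\in E'$ be the functional $z\mapsto(uz)(\omega)$. If $w_p(x)\le1$, then \eqref{rep} and Fubini's theorem give
\[
\sum_j\|ux_j\|^p=\int_\Omega\sum_j|u_\omega(x_j)|^p\,d\nu\le\int_\Omega\|u_\omega\|^p\,d\nu=\int_E\|uz\|^p\,d\mu(z).
\]

Conversely, take simple Borel functions $s_n\colon E\to E$ with $s_n(z)\to z$ and $\|s_n(z)\|\le C\|z\|$ (truncate the coordinates and round them towards zero). Consider the finite sequence of vectors $\mu(s_n^{-1}\{y\})^{1/p}\,y$, $y\in s_n(E)$, and let $\gamma_n\in B_{E'}$ attain the supremum defining its $w_p$. By the definition of $\pi_p$ and homogeneity,
\begin{equation}\label{simple}
\int_E\|u(s_n(z))\|^p\,d\mu(z)\le\pi_p(u)^p\int_E|\gamma_n(s_n(z))|^p\,d\mu(z).
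\end{equation}
Along a subsequence, $\gamma_n\to\gamma\in B_{E'}$. Both integrands are bounded by a fixed multiple of $\|z\|^p$, so dominated convergence and \eqref{rep} give
\[
\int_E\|uz\|^p\,d\mu(z)\le\pi_p(u)^p\|\gamma\|^p\le\pi_p(u)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The lemma is the case $m=1$. For $m>1$, define the $(m-1)$-linear operator
\[
\widetilde T\colon E_1\times\dots\times E_{m-1}\to L_p(\mu_m\times\nu),\qquad
\widetilde T(\mathbf x)(z,\omega)=T(\mathbf x,z)(\omega),
\]
so that $\|\widetilde T(\mathbf x)\|^p=\int\|T(\mathbf x,z)\|^p\,d\mu_m(z)$. By induction, it suffices to show that
\begin{equation}\label{move}
\pi_p(T)=\pi_p(\widetilde T).
\end{equation}
Fix finite sequences $x^1,\dots,x^{m-1}$ with $w_p(x^k)\le1$, and list the tuples $(x^1_{j_1},\dots,x^{m-1}_{j_{m-1}})$ as $(\mathbf x_j)_{j\in J}$. The linear operator $z\mapsto(T(\mathbf x_j,z))_{j\in J}$ takes values in $L_p(J\times\Omega)$, where $J$ carries the counting measure. For this operator the lemma reads
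\[
\sup_{w_p(x^m)\le1}\ \sum_{j_m}\sum_{j\in J}\|T(\mathbf x_j,x^m_{j_m})\|^p=\sum_{j\in J}\|\widetilde T(\mathbf x_j)\|^p.
\]
Taking the supremum over $x^1,\dots,x^{m-1}$ gives \eqref{move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (B), $\ell_q^n$ is isometric to a subspace of an $L_p$-space: trivially if $q=p$, and by \eqref{stable} otherwise. So for $X=\ell_q^n$, formula \eqref{formula} is Theorem~\ref{general} with $\mu_k=c_{r',p}^{-p}\,\mu_{r'}^N$.

In general, the values of $T$ span a finite dimensional subspace $M\subset X$. Given $\varepsilon>0$, factor its inclusion as $SR$ with $\|S\|\le1$ and $\|R\|\le1+\varepsilon$. Then $\|y\|\le\|Ry\|\le(1+\varepsilon)\|y\|$ on $M$. Hence replacing $T$ by the $\ell_q^n$-valued operator $RT$ multiplies each side of \eqref{formula} by a factor in $[1,1+\varepsilon]$. Let $\varepsilon\to0$.
\end{proof}

This completes the proof of the integral formula. We turn to the applications.

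\begin{proof}[Proof of Proposition~\ref{equiv}]
Let $\mu=c_{r',p}^{-p}\,\mu_{r'}^N$. Using the sequence that gave \eqref{simple} in all $m$ variables, we get
\[
\int\|T(s_n(z_1),\dots,s_n(z_m))\|^p\,d\mu^{\otimes m}\le\pi_p(T)^p\Big(\int|\gamma_n(s_n(z))|^p\,d\mu\Big)^m.
\]
The same passage to the limit gives $I_p(T)\le\pi_p(T)$.

For the upper estimate, passing from $T$ to $RT$ as above reduces us to $X=\ell_q^n$ at the cost of the factor $\lambda$. If $p\le q$, then (B) holds and Theorem~\ref{main} applies. Let $q<p$. We claim that $\pi_p(T)\le\pi_q(T)$ for every $T$ from $\ell_r^N$ to an $L_q$-space. For linear operators this is the classical inclusion theorem \cite[Theorem 2.8]{DJT}. For $m>1$, form $\widetilde T$ with $q$ in place of $p$, which is possible because $q$ also satisfies (A). By the linear case and Lemma~\ref{linear},
\[
\pi_p(T(\mathbf x,\cdot))\le\pi_q(T(\mathbf x,\cdot))=\|\widetilde T(\mathbf x)\|.
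\]
Summing $p$-th powers over the tuples $\mathbf x_j$ gives $\pi_p(T)\le\pi_p(\widetilde T)$. By induction and \eqref{move}, $\pi_p(\widetilde T)\le\pi_q(\widetilde T)=\pi_q(T)$, which proves the claim. Finally, $\pi_q(T)=I_q(T)\le(c_{r',p}/c_{r',q})^mI_p(T)$ by Theorem~\ref{general} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}]
Sufficiency follows from Theorem~\ref{general}. For necessity, let $u$ be a linear bijection from $E=\ell_r^N$ onto a subspace of $X$, and let $\mu=c_{r',p}^{-p}\,\mu_{r'}^N$. Pietsch's domination theorem (see \cite{BPR} for the full range $0<p<\infty$) provides a measure $\nu$ on $B_{E'}$, of total mass $\pi_p(u)^p$, such that
\[
\|uz\|^p\le\int_{B_{E'}}|\gamma(z)|^p\,d\nu(\gamma)\qquad(z\in E).
\]
The $\mu$-integral of the left side equals $\pi_p(u)^p$ by \eqref{formula}, and that of the right side is at most $\pi_p(u)^p$ by \eqref{rep}. So the two sides agree $\mu$-almost everywhere. They are continuous and $\mu$ has full support, so they agree everywhere. Thus $uz\mapsto(\gamma\mapsto\gamma(z))$ embeds $u(E)$ isometrically in $L_p(\nu)$.
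\end{proof}

\end{document}
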